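\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Aronson-B\'enilan estimates for the JKO scheme]{Aronson-B\'enilan estimates for the JKO scheme\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coudreuse obtained an Aronson-B\'enilan estimate for the JKO scheme of $\partial_t\rho=\Delta\rho^m$, in the form of a lower bound on the Jacobian of the transport maps. His result covers rectangular domains in dimensions one and two, and he left open higher dimensions and other domains. We prove that his bound holds in every dimension $d$, with the sharp asymptotic constant, in the whole range $(1-2/d)_+<m\leq 1$, and that for each $m>1$ it is false as soon as $d>4+2/(m-1)$. For $m\geq 1$ we show that the integrated (Harnack) form of the estimate does hold, in every dimension and on every convex domain, with constants arbitrarily close to the optimal ones. For $m<1$ the Jacobian bound itself extends to every bounded convex domain, with a larger constant.
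\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the diffusion equation
\begin{equation}\label{pme}
\begin{cases}
\partial_t\rho=\Delta\rho^m=\nabla\cdot(\rho\nabla p),\quad p=f'(\rho)&\mbox{ in }(0,\infty)\times\Omega,\\
\rho\nabla p\cdot\nn=0&\mbox{ on }(0,\infty)\times\partial\Omega,\\
\rho(0,\cdot)=\rho_0&\mbox{ in }\Omega,
\end{cases}
\end{equation}
where $f(s)=s^m/(m-1)$ if $m\neq1$ and $f(s)=s\log s-s$ if $m=1$. It is the porous medium equation for $m>1$, the heat equation for $m=1$ and the fast diffusion equation for $m<1$. The function $p$ is called the pressure. We always assume
$$m>0\qquad\mbox{and}\qquad \kappa:=d(m-1)>-2.$$
Much of the regularity theory of \eqref{pme} (see \cite{Vaz}) rests on the inequality of Aronson and B\'enilan \cite{AB}, which for $m=1$ is that of Li and Yau \cite{LY}:
\begin{equation}\label{AB}
\Delta p\geq-\frac{\alpha}{t},\qquad \alpha:=\frac{d}{2+\kappa}.
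\end{equation}
It does not depend on the initial datum. Since $\partial_tp=m\rho^{m-1}\Delta p+|\nabla p|^2$, integration along paths shows that \eqref{AB} is equivalent to the Harnack inequality (see \cite{LY,AuBa})
\begin{equation}\label{Harnack}
f'\big(t_2^\alpha\rho(t_2,x)\big)+\frac{|x-y|^2}{4\int_{t_1}^{t_2}t^{-\alpha(m-1)}\dd t}\geq f'\big(t_1^\alpha\rho(t_1,y)\big),\qquad 0<t_1<t_2.
\end{equation}

The domain $\Omega$ will be a closed convex subset of $\R^d$ with non-empty interior, or a flat torus $\prod_i\R/L_i\mathbb Z$. We call it \emph{rectangular} if it is a torus, a bounded box, or $\R_+^i\times\R^{d-i}$ with $0\leq i\leq d$. When $m<1$ and $\Omega$ is unbounded, we require $\Omega$ to be rectangular and $m>d/(d+2)$. The datum $\rho_0$ is any element of the space $\mathcal P_2(\Omega)$ of probability measures with finite second moment.

Equation \eqref{pme} is the gradient flow of $\int f(\rho)$ for the Wasserstein distance $W_2$, see \cite{JKO,Otto,OTAM}. Its implicit time discretization with step $\tau>0$ is the JKO scheme
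\begin{equation}\label{JKO}
\rho_{k+1}=\argmin\left\{\int f(\rho)+\frac{W_2^2(\rho,\rho_k)}{2\tau}\;:\;\rho\in\mathcal P_2(\Omega)\right\},\qquad p_k:=f'(\rho_k),
\end{equation}
and one would like to know whether the iterates satisfy an analogue of \eqref{AB}, uniformly in $\tau$ and $\rho_0$.

For the heat equation on the torus this is known in every dimension, because the whole Hessian of $p_k$ can be bounded from below \cite{Lee,Cou1}. The nonlinear case was taken up by Coudreuse \cite{Cou2} (a different, particle discretization is studied in \cite{DFM}). For $d\leq2$ and rectangular $\Omega$ he proved
\begin{equation}\label{det}
\det(I+\tau D^2p_k)^{1/d}\geq1-c_k,\qquad c_k\sim\frac1{(2+\kappa)k}\quad\mbox{as }k\to\infty,
\end{equation}
in the sense of Monge-Amp\`ere measures, for a sequence $c_k$ depending only on $d$ and $m$. By the arithmetic-geometric inequality this gives $\Delta p_k\geq-(\alpha+o(1))/(k\tau)$. His proof is a maximum principle for the determinant. It leads to a matrix inequality which can be exploited only if $d\leq2$, and it uses the shape of $\Omega$ at boundary points. The extension to higher dimensions and to other domains is left open in \cite{Cou2}.

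We address both questions with the idea that Carrillo and Santambrogio \cite{CS} used to bound the densities in the JKO scheme of the Keller-Segel system. They examine an extremum of the Kantorovich potential minus a multiple of the chemoattractant. At that point a bound on a Laplacian is enough to control the Jacobian in the Monge-Amp\`ere equation, through the arithmetic-geometric inequality, and the outcome is a scalar inequality that can be iterated. In our setting the role of the chemoattractant is played by an earlier pressure, and the Jacobian bound obtained at one step provides the Laplacian bound needed at the next.

In Section \ref{s2} we prove \eqref{det} on rectangular domains for every $d$ and every $m\leq1$. In Section \ref{s3} we show that the restriction $m\leq 1$ cannot be removed: if $m>1$ and $d>4+2/(m-1)$, the determinant can be arbitrarily small at any prescribed step. Section \ref{s4} treats general convex domains, in any dimension. There we obtain, for $m\geq1$, the pointwise bound $\Delta\rho_k^m\geq-d\rho_k/(k\tau)$, and the Harnack inequality \eqref{Harnack} with an arbitrarily small loss in the constants. For $m<1$ we obtain \eqref{det} with $c_k=C/k$. No constant depends on $\tau$, $\rho_0$ or $\Omega$.

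Three points are not decided here. They are the validity of \eqref{det} for $m>1$ and $3\leq d\leq4+2/(m-1)$, the pointwise bound on $\Delta p_k$ alone for $m>1$ and $d\geq3$, and pointwise bounds on $\Delta p_k$ in non-rectangular domains beyond those just listed.

\section{Jacobian estimates for $m\leq1$}\label{s2}

We start with facts which hold for every $m$. A dilation changes any time step into $\tau=1$ and leaves our statements invariant, so all the proofs are written for $\tau=1$. The total mass plays no role, and we allow it to be arbitrary.

Each step of \eqref{JKO} has a unique minimizer, which is absolutely continuous. If $\Omega$ is compact, then $\rho$, with pressure $p$, is the step issued from $g$ if and only if
\begin{equation}\label{opt}
u:=\tfrac12|x|^2+p\ \mbox{ is convex, and }\ T:=\nabla u\ \mbox{ pushes $\rho$ forward to $g$.}
\end{equation}
See \cite[Chapters 7 and 8]{OTAM} and, for $m<1$, \cite[Section 3]{Cou2}. Functions on the torus are viewed as periodic functions on $\R^d$. Sufficiency follows from Kantorovich duality and the convexity of $f$, and does not need compactness. The Kantorovich potential on the side of $g$ is
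\begin{equation}\label{w}
w(y):=\min_x\Big\{p(x)+\tfrac12|x-y|^2\Big\},\qquad\mbox{and}\qquad w(T(x))=p(x)+\tfrac12|\nabla p(x)|^2 .
\end{equation}
We set $v:=\frac12|y|^2-w$, which is the Legendre transform of $u$.

The step is order preserving \cite{JKT}: if $\tilde g\leq g$ then $\tilde\rho\leq\rho$. Indeed, for $E=\{\tilde p>p\}$ and $F=\{\tilde w>w\}$, formula \eqref{w} gives $\tilde T(E)\subset F$ and $T^{-1}(F)\subset E$ up to null sets. Hence $\tilde\rho(E)\leq\tilde g(F)\leq g(F)\leq\rho(E)$, and $E$ is negligible.

We speak of the \emph{regular case} when $\Omega$ is a torus or a smooth uniformly convex body, and $\rho_0$ is smooth and positive. Comparison with constants then bounds all the iterates from above and away from zero, and they are Lipschitz by \eqref{opt}. On such domains, the optimal map between positive H\"older densities is a $C^1$ diffeomorphism up to the boundary, with H\"older derivatives \cite{Caf96,Cor}. Thus $p_k\in C^2(\Omega)$, and $p_k$ is smooth in the interior by Schauder estimates. With $A:=D^2u$ and $V:=D^2v=A^{-1}\circ\nabla v$, we have
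\begin{equation}\label{MA}
\rho=(g\circ T)\det A,\qquad g=(\rho\circ\nabla v)\det V,\qquad \nabla w=\nabla p\circ\nabla v .
\end{equation}
We write $T_k=id+\nabla p_k$ and $A_k=I+D^2p_k$ for the step from $\rho_{k-1}$ to $\rho_k$, and $|\cdot|$ for the Hilbert-Schmidt norm of matrices.

Our one-step estimate bounds the harmonic mean of the eigenvalues of $A$, rather than their geometric mean. Differentiating the Monge-Amp\`ere equation twice at a maximum point of second derivatives is the method of Caffarelli's contraction theorem \cite{Caf00}; a version for the Laplacian is in \cite{DPS}.

\begin{theorem}\label{onestep}
Let $m\leq1$ and $\tau=1$. Let $g$ be smooth and positive on a torus, and suppose that $q=f'(g)$ satisfies $\Delta q\geq-dX$ for some $X>0$. Let $p$ be the pressure after one step, and if $m<1$ suppose that $d(1-m)|\nabla p|^2\leq|p|$. Define $X'\in(0,1)$ by $X'(1-X')^{-2-\kappa}=X$. Then
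$$1+\frac{\Delta p}{d}\geq(\det A)^{1/d}\geq\frac{d}{\tr A^{-1}}\geq1-X'.$$
\end{theorem}

\begin{proof}
Only the last inequality needs a proof. Set
$$L=\log\det V,\qquad P=p\circ\nabla v=w-\tfrac12|\nabla w|^2,\qquad \Pi=m(\rho\circ\nabla v)^{m-1}>0.$$
If $m<1$, then \eqref{MA} reads $q=Pe^{(m-1)L}$, and $\Pi=(m-1)P$. If $m=1$, it reads $q=P+L$, and $\Pi=1$. In both cases
\begin{equation}\label{lapq}
e^{(1-m)L}\Delta q=\Delta P-2(1-m)\nabla P\cdot\nabla L+\Pi\big(\Delta L-(1-m)|\nabla L|^2\big).
\end{equation}
Put $R_i=V^{-1/2}(\partial_iV)V^{-1/2}$ and $R^2=\sum_i|R_i|^2$. Direct differentiation gives
\begin{gather*}
\nabla P=V\nabla w,\qquad \Delta P=\tr V-|V|^2+\nabla w\cdot\nabla\tr V,\\
\partial_iL=\tr R_i,\qquad \Delta L=\tr\big(V^{-1}D^2\tr V\big)-R^2 .
\end{gather*}
We evaluate everything at a maximum point of $\tr V$, and we set $\lambda=\tr V/d$ and $\delta=|V|^2-d\lambda^2\geq0$. At this point
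$$\Delta P=d\lambda(1-\lambda)-\delta,\qquad \Delta L\leq-R^2,\qquad \tr(VR_i)=\partial_i\tr V=0.$$
The last identity gives $\partial_iL=\tr((I-cV)R_i)$ for every $c\in\R$. For $c=\tr V/|V|^2$ we have $|I-cV|^2=d\delta/|V|^2$, so that $|V||\nabla L|\leq\sqrt{d\delta}\,R$. Therefore
$$2(1-m)|\nabla P||\nabla L|\leq2(1-m)|\nabla w|\sqrt{d\delta}\,R\leq\Pi R^2+\frac{d(1-m)^2|\nabla w|^2}{\Pi}\,\delta\leq\Pi R^2+\delta,$$
where the last step is the assumption on $\nabla p$. Now \eqref{lapq} gives $e^{(1-m)L}\Delta q\leq d\lambda(1-\lambda)$. Since $\Delta q\geq-dX$ and $e^L\leq\lambda^d$, we conclude that
$$\lambda^{2+\kappa}\Big(1-\frac1\lambda\Big)\leq X.$$
The left-hand side is increasing for $\lambda\geq1$, hence $\lambda\leq1/(1-X')$.
\end{proof}

To iterate, we define a decreasing sequence by
\begin{equation}\label{Xk}
X_1=1,\qquad \frac{X_{k+1}}{(1-X_{k+1})^{2+\kappa}}=X_k .
\end{equation}
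It tends to zero and $1/X_{k+1}-1/X_k\to2+\kappa$, so $X_k\sim1/((2+\kappa)k)$. The assumption on $\nabla p$ is provided by the next lemma, whose proof we postpone until it has been used.

\begin{lemma}\label{grad}
In the regular case, if $m<1$ and $\tau=1$, then $|\nabla p_k|^2\leq2X_k|p_k|$ for all $k\geq1$.
\end{lemma}

\begin{theorem}\label{main}
Let $m\leq1$, let $\Omega$ be rectangular, of any dimension, and let $\rho_0\in\mathcal P_2(\Omega)$. Let $k_0\geq0$ be the least integer with $2d(1-m)X_{k_0+2}\leq1$. Then, for every $k>k_0$,
$$\det(I+\tau D^2p_k)\geq(1-X_{k-k_0})^d\qquad\mbox{and}\qquad\Delta p_k\geq-\frac{dX_{k-k_0}}{\tau}$$
in the interior of $\Omega$, in the sense of Monge-Amp\`ere measures and of distributions respectively.
\end{theorem}

\begin{proof}
We treat here the regular case on a torus; the other cases are reduced to it in Subsection \ref{variants}. For $k=k_0+1$ both bounds follow from the convexity in \eqref{opt}. Suppose that they hold for some $k>k_0$. By Lemma \ref{grad},
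$$d(1-m)|\nabla p_{k+1}|^2\leq2d(1-m)X_{k_0+2}|p_{k+1}|\leq|p_{k+1}|$$
if $m<1$. Theorem \ref{onestep}, with $g=\rho_k$ and $X=X_{k-k_0}$, then gives the bounds for $k+1$.
\end{proof}

\begin{remark}\label{baren}
If $\Omega=\R^d$ and $\rho_0=\delta_0$, one checks from \eqref{opt} and \eqref{Xk} that $\tau p_k=a_k-X_k|x|^2/2$ for suitable constants $a_k$ (with a positive part if $m>1$). So Theorem \ref{main} is asymptotically sharp. It is sharp for each $k$ when $k_0=0$, for instance when $m\geq1-1/(2d)$.
\end{remark}

\begin{proof}[Proof of Lemma \ref{grad}]
Recall that $p_k<0$, and let $\gamma_k=\max|\nabla p_k|^2/(2|p_k|)$. By \eqref{w} and $w\leq p<0$, we have $\gamma_k<1$ for $k\geq1$. It is therefore enough to show that $\gamma:=\gamma_{k+1}$ satisfies $\gamma(1-\gamma)^{-2-\kappa}\leq\gamma_k$, and we may assume $\gamma>0$. Write $p=p_{k+1}$ and $q=p_k$. The function $h=\frac12|\nabla p|^2+\gamma p$ attains its maximum value $0$ at some point $x$, where $\nabla p=T(x)-x\neq0$. Moreover $\nabla h=(A-(1-\gamma)I)\nabla p$.

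We exclude $x\in\partial\Omega$ in the manner of \cite{FS}. Since $T$ is a diffeomorphism of $\Omega$ with symmetric differential $A$, we would have $T(x)\in\partial\Omega$ and $A\nn(T(x))=\mu\nn(x)$ with $\mu>0$. In particular $\nn(x)\cdot\nn(T(x))>0$. As $\nabla h(x)$ would be a non-negative multiple of $\nn(x)$, we would get
$$0\leq\nabla h(x)\cdot\nn(T(x))=\mu(T(x)-x)\cdot\nn(x)-(1-\gamma)(T(x)-x)\cdot\nn(T(x)),$$
and the right-hand side is negative by the strict convexity of $\Omega$.

So $x$ is interior, $A\nabla p=(1-\gamma)\nabla p$ at $x$, and
\begin{equation}\label{bern}
0\geq\tr(A^{-1}D^2h)=\nabla p\cdot\nabla\log\det A+\tr\big(A-(2-\gamma)I+(1-\gamma)A^{-1}\big).
\end{equation}
Let $a=(\det A(x))^{1/d}$ and $\beta=-\kappa/2\in(0,1)$. By \eqref{MA} we have $(\det A)^{1-m}=(q\circ T)/p$. Hence
$$(1-m)\nabla p\cdot\nabla\log\det A=2\gamma+(1-\gamma)\frac{\nabla p\cdot\nabla q(T)}{q(T)}\geq2\gamma-2(1-\gamma)\sqrt{\gamma\gamma_k}\,a^{-\beta}.$$
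We insert this in \eqref{bern}, together with $\tr A\geq da$ and $\tr A^{-1}\geq d/a$, and find
$$(1-\gamma)\sqrt{\gamma\gamma_k}\geq\Xi(a):=a^\beta\Big(\gamma+\beta\Big(a-2+\gamma+\frac{1-\gamma}a\Big)\Big).$$
Since $\Xi'(a)=\beta a^{\beta-2}(a-1+\gamma)\big((1+\beta)a+1-\beta\big)$, the minimum of $\Xi$ is $\Xi(1-\gamma)=\gamma(1-\gamma)^\beta$. Squaring gives the claim.
\end{proof}

\subsection{Variants: rough data and other domains}\label{variants}
The two reductions below complete the proof of Theorem \ref{main}. The first one is valid for every $m$ and will be used again in Section \ref{s4}.\smallskip

\begin{itemize}
\item[1.] {\it Approximation.-} Let $\Omega_i=\Omega$, or let $\Omega_i\subset\Omega$ be increasing convex bodies whose union contains the interior of $\Omega$. Suppose that $g_i\in\mathcal P_2(\Omega_i)$ tends to $g$ for $W_2$. We claim that the corresponding steps satisfy $\rho^i\to\rho$ for $W_2$, and $p^i\to p$ locally uniformly in the interior of $\Omega$.

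The energy is bounded from below by a sublinear function of the second moment, and it is narrowly lower semicontinuous when second moments are bounded \cite[Section 2]{Cou2}. Use the normalized restriction of $\rho$ to $\Omega_i$ as a competitor. By uniqueness of the minimizer, this gives $\rho^i\to\rho$ narrowly and $W_2(\rho^i,g_i)\to W_2(\rho,g)$. Then $|x-y|^2$ and $|y|^2$, hence $|x|^2$, are uniformly integrable along the optimal plans. This is convergence for $W_2$.

By \eqref{opt}, $p^i\geq p^i(x)-r^2/2$ on one half of any ball $B_r(x)\subset\Omega_i$. So the mass bounds $p^i$ locally from above. If $p^i\to-\infty$ at an interior point along a subsequence, convexity would force $\rho^i\to0$ locally uniformly, which is impossible. Thus $(p^i)$ is precompact for local uniform convergence. When $m<1$, a limit $\bar p\leq0$ cannot vanish at an interior point $x_0$. Otherwise $\bar p\geq-|x-x_0|^2/2$, and Fatou's lemma would give infinite mass, because $2/(1-m)>d$. Hence every limit is $f'(\rho)$, and the claim follows.

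The claim can be iterated in $k$. All our estimates are stable under this convergence, since Monge-Amp\`ere measures are weakly continuous under local uniform convergence.\smallskip

\item[2.] {\it Boxes, orthants and the whole space.-} Given a measure on $\prod_i[0,L_i]$, take the sum of its $2^d$ reflections on the torus $\prod_i\R/2L_i\mathbb Z$. This operation multiplies the energy by $2^d$. It also multiplies $W_2^2$ by $2^d$, because plans can be reflected and the folding map is $1$-Lipschitz. By uniqueness, the scheme on the torus preserves the symmetries, so it restricts to the scheme on the box. Finally, $\R_+^i\times\R^{d-i}$ is exhausted by boxes.
\end{itemize}

\section{Failure of the Jacobian estimate for $m>1$}\label{s3}

For $m>1$ the scheme has a free boundary, which sweeps a region of positive width at each step. We place in this region a thin needle of very low density, pointing in the direction of the motion. The front flattens the needle into a lens much wider than its cross-section, and in high dimension the lateral expansion can exceed the axial compression.

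\begin{theorem}\label{counter}
Let $m>1$, $d>4+2/(m-1)$ and $\Omega=\R^d$. For every $\tau>0$, $k\geq1$ and $\eta>0$ there is a continuous, compactly supported probability density $\rho_0$ such that
$$\det(I+\tau D^2p_k)<\eta\quad\mbox{ on a set of positive measure.}$$
\end{theorem}

The Hessian is taken in the sense of Alexandrov. Its determinant is the density of the absolutely continuous part of the Monge-Amp\`ere measure, and it satisfies the first equation in \eqref{MA} $\rho$-almost everywhere \cite[Section 4]{McC}. So \eqref{det} cannot hold for any $k$ with any $c_k<1$.

\begin{proof}
Set $n=1/(m-1)$, so that $d>2n+4$. Condition \eqref{opt} is unchanged if we write the densities as $p^n$, dropping a constant factor. It is also invariant under $p\mapsto a^2p(\cdot/a)$, which lets us normalize the mass at the end. After a shift of the index, it is enough to construct, for $k\geq2$, consecutive pressures $p_1,\dots,p_k$ which are continuous and compactly supported, with $p_k$ as in the statement. We write $x=(x_1,x')$. The constants $c,C>0$ do not depend on the small parameter $\ve$.

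\smallskip\noindent{\it Step 1: the first $k-1$ pressures.}
Let $b_j=\frac12X_j(R_j^2-|x|^2)_+$, with $R_k=1$ and $R_j=(1-X_{j+1})R_{j+1}$. These are the consecutive pressures of Remark \ref{baren}. Fix $z\in(R_{k-1},1)$, and put
$$\ell=\ve^\lambda,\qquad r=(\ve^{2n+d-1}\ell)^{1/(2n+d+1)}.$$
For $\lambda=2/(2n+d+2)$ we would have $r=\ve^{1-\lambda}$ and, because $d>2n+4$, also $(d-1)\lambda>1$. We fix $\lambda<1$ slightly larger than this value, so that as $\ve\to0$
\begin{equation}\label{scales}
\ve\ll r,\qquad \ell r\ll\ve,\qquad \ve^{d-2}\ll r^{d-1}.
\end{equation}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The needle has pressure
$$\psi_{k-1}(y)=\delta\ve^2\chi\Big(\frac{|y'|}\ve\Big)\chi\Big(\frac{|y_1-z|-\ell}\ve\Big).$$
It is supported in $K=\{|y'|\leq2\ve,\ |y_1-z|\leq\ell+2\ve\}$, on which $R_{k-1}+c\leq y_1\leq|y|\leq1-c$. Its mass $\mu=\int\psi_{k-1}^n$ is comparable to $r^{2n+d+1}$.

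We define $\psi_{k-2},\dots,\psi_1$ by
$$\psi_{j-1}(x+\nabla\psi_j(x))=\psi_j(x)\det(I+D^2\psi_j(x))^{-1/n}.$$
This operation commutes with the rescaling $\psi\mapsto\ve^{-2}\psi(\ve\,\cdot)$. It maps functions which are small in $C^{i+2}$ to functions which are small in $C^i$. It preserves the property of being supported in $K$, since $id+\nabla\psi_j$ is then a diffeomorphism equal to the identity outside $K$. The rescaled $\psi_{k-1}$ has norm $O(\delta)$ in $C^{2k}$, uniformly in $\ve$. We can thus fix $\delta>0$, independent of $\ve$, such that all the $\psi_j$ are well defined and $|D^2\psi_j|\leq1/2$. For $j\leq k-1$ the supports of $b_j$ and $\psi_j$ are disjoint. So, by \eqref{opt}, the functions $p_j=b_j+\psi_j$ are consecutive pressures.

\smallskip\noindent{\it Step 2: the image of the needle.}
Let $\rho=p^n$ be the step from $g=p_{k-1}^n$, computed in the ball $\overline B_3$, and let $u,T,w,v$ be as in Section \ref{s2}. By comparison, $p\geq b_k$. Hence the mass of $\rho$ outside $B_1$ is at most $\mu$.

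Let $y$ be in the support of $g$, and suppose that $w(y)\geq\frac12(1-|y|+h)^2$ for some $h\in(0,1]$. Since $p\geq w(y)-\frac12|\cdot-y|^2$, we have $p\geq ch$ on a cylinder of height $h/2$ and radius $c\sqrt h$ lying outside $B_1$. So $h^{n+(d+1)/2}\leq C\mu$, that is $h\leq Cr^2$. We have shown that
\begin{equation}\label{wup}
w(y)\leq\tfrac12(1-|y|)^2+Cr^2\qquad\mbox{on the support of }g.
\end{equation}
By \eqref{w}, $p$ is then supported in $B_2$. Hence it is also the step in $\R^d$, and we take $p_k=p$. It is $3$-Lipschitz, because $\nabla p=T-id$.

Let $D$ be the set of differentiability points $x$ with $p(x)>0$ and $y:=T(x)\in K$. For such a point, write $\frac12|x-y|^2=\frac12(|x|-|y|)^2+|x||y|-x\cdot y$. The function $t\mapsto\frac12X_k(1-t^2)_++\frac12(t-|y|)^2$ has derivative at most $-c$ on $(0,1)$ and at least $c$ on $(1,\infty)$. Thus \eqref{w} and \eqref{wup} give
$$(p-b_k)(x)+c\big||x|-1\big|+\big(|x||y|-x\cdot y\big)\leq Cr^2 .$$
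The three terms are non-negative, and $|y'|\leq2\ve\leq r$. Therefore
\begin{equation}\label{box}
|x_1-1|\leq Cr^2,\qquad|x'|\leq Cr,\qquad p(x)\leq Cr^2\qquad\mbox{for all }x\in D.
\end{equation}

\smallskip\noindent{\it Step 3: the lateral part of $T$ is almost constant on most lines $\R\times\{x'\}$.}
The function $U(x')=\max_{y\in K}\{(1,x')\cdot y-v(y)\}$ is convex and $2\ve$-Lipschitz on $\R^{d-1}$. If $x\in D$, the point $y=T(x)$ maximizes $x\cdot y-v(y)$ over $K$. By \eqref{box}, the oscillation of $(1-x_1)y_1$ over $K$ is at most $C\ell r^2$. Hence
$$U(x'+\zeta)\geq U(x')+y'\cdot\zeta-C\ell r^2\qquad\mbox{for all }\zeta\in\R^{d-1}.$$
Taking $\zeta=\pm he_i$, we see that the oscillation of $T'$ on $D\cap(\R\times\{x'\})$ is at most
$$\omega(x'):=\sum_{i=2}^d\frac{U(x'+he_i)-2U(x')+U(x'-he_i)}{h}+\frac{C\ell r^2}h .$$
The $i$-th second difference is non-negative, and its integral in $x_i$ over $\R$ is at most $4\ve h^2$. So the mean of $\omega$ on $\{|x'|\leq Cr\}$ is at most $C(\ve h/r+\ell r^2/h)$. For $h=\sqrt{\ell r^3/\ve}$ this is $C\sqrt{\ve\ell r}$, which is $o(\ve)$ by \eqref{scales}. Consequently $\omega\leq\ve/2$ on this ball, outside a set of measure $o(r^{d-1})$.

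\smallskip\noindent{\it Step 4: conclusion.}
The points of $D$ with $|T'|\leq\ve/2$ carry a mass at least $c\mu$. By \eqref{box}, those with $p\leq c_1r^2$ carry at most $Cc_1^n\mu$, and $\int\rho\,\dd x_1\leq Cr^{2n+2}$ on the intersection of $D$ with each line. Fix $c_1>0$ small. By Fubini's theorem and Step 3, there is a set $S\subset\R^{d-1}$ with $|S|\geq cr^{d-1}$ such that, for each $x'\in S$:
\begin{itemize}
\item the line $\R\times\{x'\}$ contains a point $\bar x\in D$ with $|T'(\bar x)|\leq\ve/2$ and $p(\bar x)>c_1r^2$;
\item $\omega(x')\leq\ve/2$;
\item at almost every point of the line where $p>0$, the map $T$ is defined and takes its value in the support of $g$.
\end{itemize}
Along the line, $T_1=\partial_1u$ is non-decreasing, so $T_1>R_{k-1}$ beyond $\bar x$. Hence almost every point beyond $\bar x$ with $p>0$ belongs to $D$ and satisfies $|T'|\leq\ve$. On this half-line the $3$-Lipschitz function $p$ goes from $c_1r^2\gg\ve^2$ to $0$. With $\theta=\eta^{1/n}$, it follows that the set
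$$D_*=\big\{x\in D\,:\,|T'(x)|\leq\ve,\quad \tfrac12\theta\delta\ve^2<p(x)<\theta\delta\ve^2\big\}$$
has mass $\rho(D_*)\geq c\,\ve^{2n+2}r^{d-1}$.

The two ends $K\cap\{|y_1-z|>\ell\}$ of the needle have mass at most $C\ve^{2n+d}$. By \eqref{scales} this is smaller than $\rho(D_*)$ for small $\ve$. So a subset of $D_*$ of positive measure is mapped into $\{|y'|\leq\ve,\ |y_1-z|\leq\ell\}$, where $p_{k-1}=\delta\ve^2$. Almost everywhere on this subset, $\det D^2u=(p/p_{k-1}\circ T)^n<\theta^n=\eta$.
\end{proof}

\begin{remark}
After normalization of the mass, the supports in this example shrink to a point as $\tau\to0$. By \eqref{opt}, the example can then be placed in a torus or in any convex domain.
\end{remark}

\section{Estimates on arbitrary convex domains}\label{s4}

In this section $\Omega$ is convex, and the estimates are stated in its interior. By Subsection \ref{variants} it is enough to prove them in the regular case, which we assume in all the proofs. We often use the homogeneity $f'(ca)-f'(cb)=c^{m-1}(f'(a)-f'(b))$.

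\medskip

\noindent{\bf Consecutive steps.-} Here we use the argument of \cite{CS} most directly, at a minimum point of the Kantorovich potential minus a multiple of the previous pressure. For $m\geq1$ define
$$Y_1=1,\qquad\frac{Y_{k+1}}{(1-Y_{k+1})^{1+\kappa}}=Y_k .$$
Since $1/Y_{k+1}\geq1+1/Y_k$, we have $Y_k\leq1/k$.

\begin{theorem}\label{consec}
Let $m\geq1$, let $\Omega$ be convex and let $\rho_0\in\mathcal P_2(\Omega)$. For all $k\geq1$ and all $x,y$,
\begin{equation}\label{H1}
p_{k+1}(x)+\frac{|x-y|^2}{2\tau}\geq f'\big((1-Y_{k+1})^d\rho_k(y)\big).
\end{equation}
In particular $\rho_{k+1}\geq(1-Y_{k+1})^d\rho_k$. Moreover $\Delta\rho_k^m\geq-dY_k\rho_k/\tau$ in the sense of distributions.
\end{theorem}

\begin{proof}
We prove \eqref{H1} by induction, together with
\begin{equation}\label{detgrad}
(\det A_k)^{1/d}\geq(1-Y_k)(1-\Gamma_k),\qquad\Gamma_k:=\frac{|\nabla p_k|^2}{2dm\rho_k^{m-1}},
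\end{equation}
which is trivial for $k=1$. Inequality \eqref{detgrad} implies $\Delta p_k\geq-dY_k-d\Gamma_k$. This gives the last claim, since $\Delta\rho_k^m=\rho_k(\Delta p_k+2d\Gamma_k)$. We will use the following inequality, whose left-hand side is concave in $t$:
\begin{equation}\label{conc}
f'(a)-f'(at^{-d})\leq dm\,a^{m-1}(t-1)\qquad(a,t>0).
\end{equation}

Assume \eqref{detgrad}. Put $Y=Y_{k+1}$ and $\theta=(1-Y)^\kappa$, and let $w,v,V$ refer to the step from $\rho_k$ to $\rho_{k+1}$. Inequality \eqref{H1} says that $\Phi:=w-f'((1-Y)^d\rho_k)$ is non-negative. Note that $\Phi=w-\theta p_k$ up to a constant. Suppose that $\Phi$ has a negative minimum at $y$. We have
$$\nabla\Phi(y)=(y-\nabla v(y))+\theta(y-T_k(y)).$$
If $y\in\partial\Omega$, this vector is a non-positive multiple of $\nn(y)$, while its normal component is non-negative by convexity. So $\nabla\Phi(y)=0$ in every case. The quadratic form $D^2\Phi(y)$ is then non-negative on a half-space, hence everywhere. This means $V+\theta A_k\leq(1+\theta)I$. Taking the trace and using the arithmetic-geometric inequality, we get
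\begin{equation}\label{amgm}
(\det V)^{1/d}+\theta(\det A_k)^{1/d}\leq1+\theta .
\end{equation}
By \eqref{w} and \eqref{MA}, $w=f'(\rho_k/\det V)+\frac12|\nabla w|^2$, and $\nabla w=\theta\nabla p_k$ at $y$. So $\Phi(y)<0$ and \eqref{conc} give
$$\tfrac12\theta^2|\nabla p_k|^2<f'\big((1-Y)^d\rho_k\big)-f'(\rho_k/\det V)\leq dm\,\theta\rho_k^{m-1}\big((1-Y)(\det V)^{1/d}-1\big).$$
Hence the left-hand side of \eqref{amgm} is strictly larger than
$$\frac{1+\theta\Gamma_k}{1-Y}+\theta(1-Y_k)(1-\Gamma_k)\geq\frac1{1-Y}+\theta(1-Y_k)=1+\theta .$$
This contradiction proves \eqref{H1}.

Now take $y=T_{k+1}(x)$ in \eqref{H1}. By \eqref{MA},
$$-\tfrac12|\nabla p_{k+1}|^2\leq f'(\rho_{k+1})-f'\big((1-Y)^d\rho_{k+1}/\det A_{k+1}\big),$$
and \eqref{conc} turns this into \eqref{detgrad} for $k+1$.
\end{proof}

\noindent{\bf Distant steps.-} The constants in \eqref{H1} are not those of \eqref{Harnack}. We recover the latter by comparing iterates which are several steps apart. For $s,G>0$, denote by $H(k,j,s,G)$ the statement
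$$p_{k+j}(x)+\frac{|x-y|^2}{2s}\geq f'\big(e^{-dG}\rho_k(y)\big)\qquad\mbox{for all }x,y\in\Omega .$$
It becomes weaker when $G$ increases or $s$ decreases. Let $\phi(z)=(1-e^{-\kappa z})/\kappa$, with $\phi(z)=z$ if $\kappa=0$. This function is increasing, and
\begin{equation}\label{phi}
\begin{gathered}
f'(ae^{-dz})=f'(a)-dm\,a^{m-1}\phi(z),\\
\phi(z-\sigma)-\phi(G-\sigma)=e^{\kappa\sigma}\big(\phi(z)-\phi(G)\big).
\end{gathered}
\end{equation}
The next lemma is a two-point version of the previous argument, valid for every $m$. (In continuous time, Harnack inequalities have been derived from multi-point maximum principles in \cite{AHS}.) We prove it at the end of the section.

\begin{lemma}\label{two}
In the regular case, with $\tau=1$, let $k,j\geq1$ and $s\geq2$. Suppose that $H(k,j,s,G)$ fails, and let $(x,y)$ minimize the difference of its two sides. Set
$$\theta=e^{-\kappa G},\qquad\xi=\frac{y-x}s,\qquad E=\frac{s|\xi|^2}{2dm\rho_k(y)^{m-1}},$$
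and define $z,\sigma,\sigma_0$ by
$$\rho_{k+j}(x)=e^{-dz}\rho_k(y),\qquad\det A_{k+j}(x)=e^{-d\sigma},\qquad\det A_k(y)=e^{-d\sigma_0}.$$
Then the following hold.
\begin{enumerate}
\item $T_{k+j}(x)=x+\xi$, $T_k(y)=y+\xi/\theta$, and $\phi(z)>\phi(G)+E$.
\item The number $t=1-s(1-e^{-\sigma})$ is positive, and so $\sigma<2/s$. If $\sigma>0$ and $t\theta\leq1$, then $\sigma_0\geq\sigma/(t\theta)$.
\item If $H(k-1,j,s,G')$ holds, then
$$\phi(G-\sigma)-\phi(G'-\sigma_0)<\Big[\Big(1+\frac{e^{\kappa G}-1}{s}\Big)^2-e^{\kappa\sigma}\Big]E .$$
\end{enumerate}
\end{lemma}

\begin{theorem}\label{sharp}
Let $m\geq1$, $\eta>0$ and $\alpha'=\alpha+\eta$. There is $N=N(d,m,\eta)$ with the following property. For every convex $\Omega$, every $\rho_0\in\mathcal P_2(\Omega)$, every $\tau>0$, and all $k\geq N$ and $l\geq k+N$,
$$f'\big((l\tau)^{\alpha'}\rho_l(x)\big)+\frac{(1+\eta)|x-y|^2}{4\int_{k\tau}^{l\tau}t^{-\alpha'(m-1)}\dd t}\geq f'\big((k\tau)^{\alpha'}\rho_k(y)\big)\qquad\mbox{for all }x,y.$$
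\end{theorem}

\begin{proof}
Here $\kappa\geq0$. The constants $C$ depend only on $d$ and $m$, and $\ve>0$ is small. Put $a=1/(2+\kappa)$. We call a triple $(j,s,b)$ \emph{admissible} if there is $k_0$, independent of $\Omega$ and $\rho_0$, such that $H\big(k,j,s,\frac{bs}{2(k-k_0)}\big)$ holds for all $k>k_0$.

Apply \eqref{H1} to $j$ successive steps, at equally spaced points of the segment from $y$ to $x$. The factors $(1-Y_i)^\kappa$ produced by homogeneity are at most $1$. So we obtain $H(k,j,j,G)$ with
$$G=-\sum_{i=k+1}^{k+j}\log(1-Y_i)\leq\frac jk.$$
Thus $(j,j,2)$ is admissible for every $j$.

We claim that there is $C_0=C_0(d,m)$ such that, if $(j-1,\bar s,\bar b)$ is admissible with $\bar s\geq\ve^{-2}$ and $\bar b\leq2$, then so is $(j,s,b)$, where
$$s=\bar s+2-2\ve,\qquad b=\max\Big\{a+C_0\ve,\ \frac{\bar b\bar s}{\bar s+2\ve}\Big\}\leq2 .$$

We begin with an observation. Suppose that $H(k,j,s,G)$ fails while $H(k,j-1,\bar s,\bar G)$ holds for some $\bar G<G$, and use the notation of Lemma \ref{two}. We have $(s-1)^2/(s\bar s)\leq1-\ve/s$. Hence the second statement, at the pair $(T_{k+j}(x),y)$, gives
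$$\phi(z-\sigma)\leq\phi(\bar G)+(1-\ve/s)E<\phi(z).$$
So $\sigma>0$, and \eqref{phi} gives $\phi(z-\sigma)>\phi(G-\sigma)+E$. Therefore $\phi(\bar G)-\phi(G-\sigma)>\ve E/s$. Since $\sigma<2/s$, we deduce
\begin{equation}\label{obs}
\sigma>G-\bar G,\qquad E\leq\frac{Cs}\ve\big(\sigma-(G-\bar G)\big).
\end{equation}

Choose $k_0$ which works for $(j-1,\bar s,\bar b)$ and is so large that $H(k,j-1,\bar s,1/s)$ holds for $k>k_0$. By \eqref{obs} and $\sigma<2/s$, the statement $H(k,j,s,3/s)$ holds for these $k$. We now prove $H(k,j,s,G)$, with $K=k-k_0$ and $G=bs/(2K)$, by induction on $K\geq1$. We may assume $G<3/s$. Then $K>bs^2/6$, so that $K\geq2$ and $1/K\leq C\ve$.

Suppose that the statement fails. Since $\bar b\bar s\leq b(s-2+4\ve)$, we can use \eqref{obs} with $G-\bar G=\sigma_*:=(1-2\ve)b/K$. Lemma \ref{two}(2) then gives
\begin{equation}\label{low}
\sigma_0-\sigma\geq\sigma_*\big(\kappa G+s(1-e^{-\sigma_*})\big)\geq\frac s{K^2}\Big(\frac{b^2}{2a}-C\ve\Big).
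\end{equation}
Next we apply Lemma \ref{two}(3) with $G'=bs/(2(K-1))$. As $G\leq3\ve^2$, the square in the bracket is at most $e^{\kappa(1+\ve)b/K}$. The bracket can therefore be positive only if $\sigma<(1+\ve)b/K$. In that case both the bracket and $\sigma-\sigma_*$ are at most $C\ve/K$. By \eqref{obs}, the right-hand side in Lemma \ref{two}(3) is thus always at most $C\ve s/K^2$. Since $\phi'\geq1/C$ on $(-\infty,G]$, we get
\begin{equation}\label{up}
\sigma_0-\sigma\leq G'-G+\frac{C\ve s}{K^2}\leq\frac s{K^2}\Big(\frac b2+C\ve\Big).
\end{equation}
Together, \eqref{low} and \eqref{up} give $b-a\leq C\ve$, with $C$ independent of $C_0$. This is a contradiction if $C_0>C$, and the claim is proved.

We iterate the claim, starting from $(j_0,j_0,2)$ with $j_0\geq\ve^{-2}$. The resulting triples $(j,s_j,b_j)$ satisfy $s_j/j\to2-2\ve$. Because $\sum1/s_j=\infty$, we have $b_j=a+C_0\ve$ for large $j$. Now fix $\ve$ small in terms of $\eta$, and recall that $\alpha=da$. There is $j_1$ such that, for $j_1\leq j<2j_1$ and all large $k$, the statement
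$$H\Big(k,\,j,\,(2-3\ve)j,\,\frac{\alpha'}d\log\frac{k+j}k\Big)$$
holds. Multiplying the densities by $(k+j)^{\alpha'}$ gives the theorem for $l=k+j$, if $k$ is large enough. For general $l\geq k+j_1$, split $[k,l]$ into intervals with lengths in $[j_1,2j_1)$. Split the segment from $y$ to $x$ proportionally to the integrals of $t^{-\alpha'(m-1)}$ over these intervals, and add the inequalities.
\end{proof}

\noindent{\bf Fast diffusion.-} For $m<1$, Lemma \ref{grad} makes $E$ small, and we obtain a pointwise bound with no gradient term.

\begin{theorem}\label{fastconvex}
Let $m<1$. There is $C=C(d,m)$ such that, for every bounded convex $\Omega$, every $\rho_0\in\mathcal P_2(\Omega)$ and every $k\geq1$,
$$\det(I+\tau D^2p_k)\geq1-\frac Ck\qquad\mbox{and}\qquad\Delta p_k\geq-\frac C{k\tau},$$
in the same sense as in Theorem \ref{main}.
\end{theorem}

\begin{proof}
Suppose that $H(k,1,16,G)$ fails for some $G\leq1$. By Lemma \ref{grad} and Lemma \ref{two}(1),
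$$|\xi|^2=\theta^2|\nabla p_k(y)|^2\leq C|p_k(y)|/k,$$
so $E\leq C/k$. Moreover $\sqrt{|p_k|}$ is $C/\sqrt k$-Lipschitz and $|T_{k+1}(x)-y|=15|\xi|$. Hence $|p_k(T_{k+1}(x))|\leq(1+C/k)|p_k(y)|$. By \eqref{MA} this means $z-\sigma\leq C_1/k$ for some $C_1=C_1(d,m)$. As $z>G$, we find
$$G-C_1/k<\sigma<1/8 .$$
In particular $H(k,1,16,1/4)$ holds for $k>k_0:=\lceil8C_1\rceil$.

Let $b\geq\max\{4,2C_1\}$. We prove $H(k,1,16,G)$, with $G=b/K$ and $K=k-k_0$, by induction on $K\geq1$. We may assume $G<1/4$, and so $K\geq2$. If the statement fails, then $\sigma\geq G/2$. Hence $t\leq1-8\sigma\leq e^{-4G}$, while $\theta\leq e^{2G}$. Lemma \ref{two}(2) gives $\sigma_0\geq\sigma+2\sigma G$.

For $G'=b/(K-1)$ we have $G'-G\leq2G^2/b\leq\sigma G$, so that $G'-\sigma_0\leq G-\sigma-\sigma G$. Since $-2<\kappa<0$, the bracket in Lemma \ref{two}(3) is at most $1-e^{\kappa\sigma}\leq2\sigma$. Therefore
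$$\frac{\sigma G}C\leq\phi(G-\sigma)-\phi(G-\sigma-\sigma G)\leq\frac{C\sigma}k .$$
This means $b\leq C$, which is false if $b$ is chosen large.

Finally we take $y=T_{k+1}(x)$ in $H(k,1,16,G)$. By Lemma \ref{grad}, the left-hand side is at most $(1-X_{k+1})p_{k+1}(x)$. By \eqref{MA}, the right-hand side equals $(e^{dG}\det A_{k+1})^{1-m}p_{k+1}(x)$. Since $p_{k+1}<0$,
$$\det A_{k+1}\geq e^{-dG}(1-X_{k+1})^{1/(1-m)}\geq1-C/k .$$
The first steps are covered by \eqref{opt}, after enlarging $C$. The bound on the Laplacian follows from the arithmetic-geometric inequality.
\end{proof}

It remains to prove Lemma \ref{two}.

\begin{proof}[Proof of Lemma \ref{two}]
Write $T=T_{k+j}$. The pair $(x,y)$ minimizes
$$\Phi(x,y)=p_{k+j}(x)+\frac{|x-y|^2}{2s}-\theta p_k(y).$$
Minimality in $x$ gives $(T(x)-x-\xi)\cdot(\tilde x-x)\geq0$ for all $\tilde x\in\Omega$. The point $x+\xi$ belongs to $\Omega$, so we can choose $\tilde x=T^{-1}(x+\xi)$. The strict monotonicity of $T$ then forces $\tilde x=x$, that is $T(x)=x+\xi$ and $\nabla_x\Phi=0$.

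Next, $\nabla_y\Phi=(y-x)/s+\theta(y-T_k(y))$. If $y\in\partial\Omega$, this vector is a non-positive multiple of $\nn(y)$. By strict convexity its normal component is non-negative, and positive unless $x=y$. So $\nabla_y\Phi=0$ in every case, and $y\in\partial\Omega$ is possible only if $x=y$. The inequality in (1) restates the failure of $H(k,j,s,G)$, by \eqref{phi}.

It follows that, for $t\in[0,1]$, the directions $(h,th)$ are feasible at $(x,y)$ for all $h$ in some open half-space. Since $\nabla\Phi=0$, the second derivative of $\Phi$ in these directions is non-negative. This gives
$$A_{k+j}(x)\geq t^2\theta A_k(y)+\Big(1-t^2\theta-\frac{(1-t)^2}s\Big)I .$$
If $t\theta\leq1$, the coefficient of $I$ is non-negative. Minkowski's determinant inequality then yields
$$1-e^{-\sigma}\leq t^2\theta(1-e^{-\sigma_0})+\frac{(1-t)^2}s .$$
Small values of $t>0$ show that $1-e^{-\sigma}<1/s$. Under the assumptions of (2) we can choose $t=1-s(1-e^{-\sigma})$, and we obtain
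$$1-e^{-\sigma}\leq t\theta(1-e^{-\sigma_0})\leq1-e^{-t\theta\sigma_0},$$
where the last step uses concavity. This proves (2).

For (3), apply $H(k-1,j,s,G')$ to the points $T(x)$ and $T_k(y)$, whose difference is $(s+e^{\kappa G}-1)\xi$. By \eqref{MA} and \eqref{phi}, it reads
$$\phi(z-\sigma)\leq\phi(G'-\sigma_0)+\Big(1+\frac{e^{\kappa G}-1}s\Big)^2E .$$
On the other hand, (1) and \eqref{phi} give $\phi(z-\sigma)>\phi(G-\sigma)+e^{\kappa\sigma}E$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHS} B. Andrews, D. Hauer, J. Slegers, A multi-point maximum principle to prove global Harnack inequalities for Schr\"odinger operators, preprint (2025).
\bibitem{AB} D. G. Aronson, Ph. B\'enilan, R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$, {\it C. R. Acad. Sci. Paris} 288 (1979), 103--105.
\bibitem{AuBa} G. Auchmuty, D. Bao, Harnack-type inequalities for evolution equations, {\it Proc. Amer. Math. Soc.} 122 (1994), 117--129.
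\bibitem{Caf96} L. A. Caffarelli, Boundary regularity of maps with convex potentials II, {\it Ann. of Math.} 144 (1996), 453--496.
\bibitem{Caf00} L. A. Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities, {\it Comm. Math. Phys.} 214 (2000), 547--563.
\bibitem{CS} J.-A. Carrillo, F. Santambrogio, $L^\infty$ estimates for the JKO scheme in parabolic-elliptic Keller-Segel systems, {\it Quart. Appl. Math.} 76 (2018), 515--530.
\bibitem{Cor} D. Cordero-Erausquin, Sur le transport de mesures p\'eriodiques, {\it C. R. Acad. Sci. Paris} 329 (1999), 199--202.
\bibitem{Cou1} F. Coudreuse, Li-Yau-Hamilton inequality on the JKO scheme for the granular-medium equation, preprint (2025).
\bibitem{Cou2} F. Coudreuse, An Aronson-B\'enilan / Li-Yau estimate in the JKO scheme in small dimension, arXiv:2604.04169 (2026).
\bibitem{DPS} G. De Philippis, Y. Shenfeld, Optimal transport maps, majorization, and log-subharmonic measures, preprint (2024).
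\bibitem{DFM} M. Di Francesco, D. Matthes, The Aronson-B\'enilan estimate for a Lagrangian particle discretization of the porous medium equation, arXiv:2602.06835 (2026).
\bibitem{FS} V. Ferrari, F. Santambrogio, Lipschitz estimates on the JKO scheme for the Fokker-Planck equation on bounded convex domains, {\it Appl. Math. Lett.} 112 (2021).
\bibitem{JKT} M. Jacobs, I. Kim, J. Tong, The $L^1$-contraction principle in optimal transport, {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} 23 (2022).
\bibitem{JKO} R. Jordan, D. Kinderlehrer, F. Otto, The variational formulation of the Fokker-Planck equation, {\it SIAM J. Math. Anal.} 29 (1998), 1--17.
\bibitem{Lee} P. W. Y. Lee, A Harnack inequality for the Jordan-Kinderlehrer-Otto scheme, {\it J. Evol. Equ.} 18 (2018).
\bibitem{LY} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, {\it Acta Math.} 156 (1986), 153--201.
\bibitem{McC} R. J. McCann, A convexity principle for interacting gases, {\it Adv. Math.} 128 (1997), 153--179.
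\bibitem{Otto} F. Otto, The geometry of dissipative evolution equations: the porous medium equation, {\it Comm. Partial Differential Equations} 26 (2001), 101--174.
\bibitem{OTAM} F. Santambrogio, {\it Optimal Transport for Applied Mathematicians}, Birkh\"auser, 2015.
\bibitem{Vaz} J. L. V\'azquez, {\it The Porous Medium Equation. Mathematical Theory}, Oxford University Press, 2007.
\end{thebibliography}

\end{document}
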